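\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\reg}{\mathrm{REG}}
\newcommand{\co}{\mathrm{co}\mbox{-}}
\newcommand{\one}[1]{1\mbox{-}\mathrm{#1}}
\newcommand{\Left}{\mathrm{Left}}
\newcommand{\Right}{\mathrm{Right}}
\newcommand{\TT}{{\cal T}}
\newcommand{\avg}{\mathop{\mathrm{avg}}}

\begin{document}

\begin{center}
{\Large\bf One-Tape Linear-Time Turing Machines\\[1mm]
under Weak and Expected Running Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
Tadaki, Yamakami, and Lin showed that nondeterministic and bounded-error probabilistic one-tape Turing machines recognize only regular languages when every computation path has length $o(n\log n)$. Their proofs, like later extensions, rest on a constant bound on the length of crossing sequences. We prove collapse theorems for time measures that give no such bound. A bounded-error probabilistic one-tape machine with \emph{expected} running time $o(n\sqrt{\log\log n})$ recognizes a regular language, whereas expected time $O(n\log\log n)$ suffices for a non-regular one. A language is also regular if both it and its complement are accepted nondeterministically with \emph{shortest} accepting paths of length $o(n\log\log n)$. Under the original time measure, we extend the $o(n\log n)$ collapse to machines that mix existential, universal, and random moves freely, and to bounded-error quantum machines.

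\bigskip
\noindent\textbf{Key words.}
one-tape Turing machine, crossing sequence, regular language, expected running time, weak time measure, alternation, quantum Turing machine

\section{Prologue}

A Turing machine with a single tape needs a substantial amount of time before its ability to write becomes useful. Hennie \cite{Hen65} proved that deterministic machines of this kind recognize only regular languages in linear time. Trakhtenbrot \cite{Tra64}, Hartmanis \cite{Har68}, and Kobayashi \cite{Kob85} reached the same conclusion for time $o(n\log n)$, which is optimal.

Tadaki, Yamakami, and Lin \cite{TYL10} carried this collapse over to branching computation. They adopted the \emph{strong} definition of running time, which charges a machine for its longest path. They obtained regularity for nondeterministic and for bounded-error probabilistic machines in time $o(n\log n)$, and for linear-time machines with a constant number of alternations. Pighizzini \cite{Pig09} showed that, in the nondeterministic case, it is enough to bound all \emph{accepting} paths. Recently, a theorem of Dartois, Nguyen, and Peyrat \cite[Corollary 8.1]{DNP26} removed the bound on the number of alternations, as Colcombet, Lhote, and Ohlmann \cite{CLO26} point out. In all of these results, the number of times that a relevant path crosses any one boundary of the input is bounded by a constant.

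For the other customary time measures there is no such constant. The \emph{weak} definition charges a nondeterministic machine only for its shortest accepting path. Under it, linear time suffices for non-regular languages \cite{WW86} and even for NP-complete ones \cite{Mic91}. A probabilistic machine is usually charged for its expected running time, and its paths may then be arbitrarily long. Time gaps for probabilistic machines with such paths are known when the tape is read-only \cite{DS90,KF91}. On a writable tape, the fingerprinting method of Freivalds \cite{Fre77} recognizes $\{a^kb^k\mid k\geq0\}$ in expected time $O(n\log\log n)$, so the $o(n\log n)$ theorem is false for this measure. We know of no earlier theorem that rules out non-regular languages even in expected linear time.

Our main result, Theorem \ref{thm:prob}, supplies such a theorem:
\begin{quote}
\emph{If a probabilistic one-tape machine gives the correct answer within $o(n\sqrt{\log\log n})$ steps with probability at least $1/2+\gamma$, for a constant $\gamma>0$, then its language is regular.}
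\end{quote}
Nothing is assumed about the remaining paths, which may run forever. In particular, the linear-time probabilistic collapse of \cite{TYL10} holds for expected time. The bound is within a factor $\sqrt{\log\log n}$ of the best possible one. We do not close this last gap.

The same method shows that the power of weak nondeterministic time is one-sided. If a language and its complement are both accepted in weak time $o(n\log\log n)$, then the language is regular (Theorem \ref{thm:nondet}).

The difficulty is that these time bounds control \emph{most} boundaries of an input but no prescribed one, and the exceptional boundaries within a prefix $x$ depend on the suffix that follows it. Arguments that count inequivalent prefixes, as in \cite{DS90,KF90,Pig09,TYL10}, need control of the particular boundary at the end of the prefix. We show instead that a very short list of boundaries inside $x$ serves all suffixes of moderate length at once. Deleting a factor of $x$ at each of them gives a few shorter strings whose majority vote predicts the behavior of $x$. Because the list is so short, the prediction extends to all suffixes, and this forces regularity.

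Several ingredients come from earlier work. The factorization of acceptance probabilities over crossing sequences is used in \cite[Lemma 6.1]{TYL10}, and the rounding of probabilities goes back to Rabin \cite{Rab63}. Each round of our sampling argument is in the style of Newman \cite{New91}. Deriving regularity from the deletion of factors is in the spirit of Ehrenfeucht, Parikh, and Rozenberg \cite{EPR81}, although their cancellation property is not available here.

We then return to the strong definition, where the full bound $o(n\log n)$ can be kept. Theorem \ref{thm:game} allows existential, universal, and random moves in any order and number. It contains the three collapse theorems of \cite{TYL10} mentioned above, as well as the case of unbounded alternation. Finally, \cite{TYL10} placed bounded-error quantum linear time between the regular and the stochastic languages. Theorem \ref{thm:quantum} shows that it equals the former class.

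\section{Fundamental Models of Computation}\label{sec:model}

We use the machine model of \cite{TYL10}. A \emph{one-tape Turing machine} (1TM) has one head and one two-way infinite tape. An input of length $n$ occupies cells $0,\ldots,n-1$, and the head starts at cell $0$. The number of states of the machine under discussion is always denoted by $q$, and $q\geq3$.

Logarithms are binary, and $\reg$ is the class of regular languages. We write $L(w)=1$ if $w\in L$ and $L(w)=0$ otherwise. The prefix of $w$ of length $j$ is $w_{\leq j}$, and the rest of $w$ is $w_{>j}$. A \emph{list} may contain repetitions, and averages over a list count them.

\paragraph{Paths and traces.}
A computation path $\pi$ is identified with its sequence of moves, and $|\pi|$ is its length. A finite path \emph{answers} $1$ or $0$ if it ends in the accepting or the rejecting state, respectively.

For $j\geq1$, \emph{boundary $j$} separates cells $j-1$ and $j$. The \emph{crossing sequence} of $\pi$ at $j$ lists the states in which the head crosses this boundary. Its length is denoted by $c_j=c_j(\pi)$, so that $\sum_jc_j\leq|\pi|$. The \emph{trace} of an answering path at $j$ is the pair formed by this crossing sequence and the answer. For real $\theta\geq0$, let $\TT_\theta$ be the set of traces whose crossing sequence has length at most $\theta$. Then $|\TT_\theta|\leq q^{\theta+1}$.

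Let $\tau=((p_1,\ldots,p_k),a)$ be a trace and let $u$ be a nonempty string. Run the machine on the half-tape to the left of boundary $|u|$, with initial content $u$. After its $i$th exit through the boundary, put it back on the last cell in state $p_{2i}$. Let $\Left(u,\tau)$ be the set of finite move sequences of this experiment that exit exactly in the states $p_1,p_3,\ldots$ and that end with the last exit if $k$ is odd, and with the answer $a$ if $k$ is even.

Define $\Right(z,\tau)$ symmetrically on a right half-tape that holds $z$ followed by blanks. Here the machine enters in the states $p_1,p_3,\ldots$, exits in the states $p_2,p_4,\ldots$, and gives the answer $a$ if $k$ is odd. For $k=0$, this set contains only the empty sequence.

We shall use the familiar \emph{cut-and-paste principle}. Sorting the moves of a path by the side on which they are made gives a bijection between the answering paths on $uz$ that have trace $\tau$ at $|u|$ and the set $\Left(u,\tau)\times\Right(z,\tau)$. The two components are the \emph{left part} and the \emph{right part} of the path. The left part determines $c_j$ for every $j<|u|$.

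\paragraph{Running time.}
A 1TM runs in \emph{strong time} $T$ if all of its paths on every input $w$ have length at most $T(|w|)$.

A nondeterministic 1TM accepts $L$ in \emph{weak time} $T$ if it accepts exactly $L$ and every $w\in L$ has an accepting path of length at most $T(|w|)$. Such languages form the class $\one{wNTime}(T)$.

A probabilistic 1TM recognizes $L$ in \emph{weak time} $T$ if, for some constant $\gamma>0$ and every $w$,
\begin{equation}\label{eq:weak}
\Pr[\mbox{the machine answers $L(w)$ on $w$ within $T(|w|)$ steps}]\geq\tfrac12+\gamma.
\end{equation}
Such languages form the class $\one{wBPTime}(T)$. The class $\one{eBPTime}(T)$ is defined by requiring, on every $w$, the correct answer with probability at least $1/2+\gamma$ and an expected number of steps at most $T(|w|)$. Our collapse theorem allows arbitrary real transition probabilities.

A set of time bounds used as an argument, such as $O(n)$, indicates the union of the corresponding classes.

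Suppose that $T(n)=o(n\,g(n))$, where $g(n)$ is $\log\log n$ or $\sqrt{\log\log n}$. For $n\geq16$, we define the \emph{rate} of $T$ by
\[
t(n)=\max\Bigl\{\log\log\log n,\ \max_{1\leq k\leq n}\ \max_{m\leq2k}\ T(m)/k\Bigr\}.
\]
This function is nondecreasing and at least $1$. It satisfies $t(n)=o(g(n))$ and
\begin{equation}\label{eq:rate}
T(m)\leq n\,t(n)\qquad\mbox{for all }m\leq2n.
\end{equation}

\section{Majority Votes and Sampled Boundaries}\label{sec:tools}

This section provides the two tools shared by Theorems \ref{thm:nondet} and \ref{thm:prob}. The first is a criterion for regularity that does not refer to machines.

Fix a language $L\subseteq\Sigma^*$. A \emph{panel} for a string $x$ is a nonempty list $y_1,\ldots,y_K$ of nonempty strings shorter than $x$. It is \emph{correct on} $z$ if $L(y_kz)=L(xz)$ for more than $K/2$ indices $k$. Given a function $t\geq1$, we consider two properties of $L$.
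\begin{itemize}
\item[(P)] There is a constant $C$ such that, for all sufficiently large $n$, every $x\in\Sigma^n$ has a panel of size at most $Ct(n)$ that is correct on every $z$ with $|z|\leq n$.
\item[(S)] For every constant $C$, the following holds for all sufficiently large $n$. Let $y_1,\ldots,y_K$ be nonempty strings of length at most $n$, where $1\leq K\leq Ct(n)$, and let $|z|>n$. Then some string $z'$ shorter than $z$ satisfies $L(y_kz')=L(y_kz)$ for all $k$.
\end{itemize}

\begin{lemma}\label{lem:criterion}
A language that satisfies {\rm(P)} and {\rm(S)} for the same function $t$ is regular.
\end{lemma}

\begin{proof}
Take $C$ from (P). Fix one $n$ that is large enough both for (P) and for (S) with the constant $C+1$. Let $x\in\Sigma^n$ have the panel $y_1,\ldots,y_K$ given by (P), and let $z$ be arbitrary. Repeated application of (S) to the list $x,y_1,\ldots,y_K$ yields a string of length at most $n$ that gives the same $K+1$ membership bits as $z$. The panel is correct on that string, and therefore on $z$. Thus it is correct on \emph{every} string.

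Call the function $z\mapsto L(wz)$ the \emph{row} of $w$. If $|w|\geq n$, write $w=xw'$ with $|x|=n$. The row of $w$ is then the pointwise majority of the rows of the shorter strings $y_kw'$. By induction on $|w|$, every row is a Boolean combination of the finitely many rows of strings shorter than $n$. There are only finitely many such combinations, so $L$ is regular by the Myhill--Nerode theorem.
\end{proof}

The second tool finds the boundaries at which a panel will be cut out. A \emph{path law} of a 1TM assigns to each input $w$ a measure $\mu_w$, of total mass at most $1$, on the answering paths on $w$. The law \emph{splits} if every nonempty set $\Left(u,\tau)$ carries a probability distribution $\nu_{u,\tau}$ such that, for all $z$ and all $\alpha\in\Left(u,\tau)$,
\[
\mu_{uz}[\mbox{trace $\tau$ at $|u|$ and left part $\alpha$}]
=\mu_{uz}[\mbox{trace $\tau$ at $|u|$}]\cdot\nu_{u,\tau}(\alpha).
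\]
In words, once the trace is known, the left part does not depend on the suffix.

\begin{lemma}\label{lem:sampling}
Let $\mu$ be a path law that splits, and let $0<\varepsilon<1$. There is a constant $C$, depending only on $q$ and $\varepsilon$, with the following property. Let $n\geq16$, $t\geq\log\log\log n$, and $\theta=8t/\varepsilon$. For every $x\in\Sigma^n$ and every set $R\subseteq\{1,\ldots,n\}$ with $|R|\geq3n/4$, there is a nonempty list $S$ of at most $Ct$ elements of $R$ such that, for every string $z$,
\[
\avg_{j\in S}\ \mu_{xz}[\,|\pi|\leq nt\mbox{ and }c_j>\theta\,]\leq7\varepsilon.
\]
\end{lemma}

\begin{proof}
Choose sets $B_0,B_1,B_2,B_3\subseteq R$, each of size at least $n/8$, such that every element of $B_{i+1}$ is smaller than every element of $B_i$. Define the events
\[
G=[\,|\pi|\leq nt\,],\qquad
F_j=[\,c_j\leq\theta\mbox{ and }c_1+\cdots+c_j\leq nt\,].
\]
The event in the lemma is $G\setminus F_j$. For $i=0,1,2,3$, we construct a list $S_i$ of elements of $B_i$, whose size we call $K_i$, such that
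\begin{equation}\label{eq:invariant}
\avg_{j\in S_i}\ \mu_{xz}(G\setminus F_j)\leq(2i+1)\varepsilon
\qquad\mbox{for every }z.
\end{equation}
We use the following count twice. Among nonnegative numbers whose sum is at most $nt$, no more than $nt/\theta=\varepsilon n/8$ exceed $\theta$. This is at most an $\varepsilon$ fraction of any of the four sets. In particular, (\ref{eq:invariant}) holds for $i=0$ when $S_0$ lists all of $B_0$.

Suppose that $S_i$ has been constructed and $i<3$. Consider the pairs $(b,\tau)$ with $b\in S_i$, $\tau\in\TT_\theta$, and $\Left(x_{\leq b},\tau)\neq\emptyset$. There are at most $D=K_iq^{\theta+1}$ of them. For each such pair and each $j\in B_{i+1}$, put
\[
h_{b,\tau}(j)=\nu_{x_{\leq b},\tau}[\,c_1+\cdots+c_b\leq nt\mbox{ and }c_j>\theta\,].
\]
This makes sense because $\tau$ and the left part determine $c_1,\ldots,c_b$. The function $h_{b,\tau}$ takes values in $[0,1]$ and does not depend on $z$. By the count above, its average over $B_{i+1}$ is at most $\varepsilon$.

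Draw $K_{i+1}=\lceil\varepsilon^{-2}\ln D\rceil$ elements of $B_{i+1}$ independently and uniformly. By Hoeffding's inequality \cite{Hoe63}, the sample average of a given $h_{b,\tau}$ exceeds $2\varepsilon$ with probability at most $\exp(-2\varepsilon^2K_{i+1})\leq D^{-2}$. Hence there is a list $S_{i+1}$ of this size on which all these functions have average at most $2\varepsilon$.

Now let $z$ be arbitrary. For $b\in S_i$ and $j\in S_{i+1}$ we have $j<b$. Thus $F_b\setminus F_j$ is the event that $F_b$ holds and $c_j>\theta$. Since $\mu$ splits,
\[
\mu_{xz}(F_b\setminus F_j)=\sum_{\tau}\mu_{xz}[\mbox{trace $\tau$ at $b$}]\;h_{b,\tau}(j),
\]
where $\tau$ ranges over the traces paired with $b$. The average of this quantity over $j\in S_{i+1}$ is at most $2\varepsilon$. Moreover,
\[
G\setminus F_j\subseteq(G\setminus F_b)\cup(F_b\setminus F_j).
\]
Averaging over $b\in S_i$ and $j\in S_{i+1}$ gives (\ref{eq:invariant}) for $i+1$.

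Finally, $K_0\leq n$ and $K_{i+1}=O(t+\log K_i)$. We obtain in turn $K_1=O(t+\log n)$, $K_2=O(t+\log\log n)$, and $K_3=O(t+\log\log\log n)=O(t)$. The list $S=S_3$ is as required.
\end{proof}

\section{Nondeterministic Computation}\label{sec:nondet}

The examples of Wagner and Wechsung \cite{WW86} and of Michel \cite{Mic91} show that $\one{wNTime}(O(n))$ is larger than $\reg$. Pighizzini \cite{Pig09} recovered regularity under the weak measure by bounding the \emph{longest} crossing sequence of a best accepting path by $o(\log\log n)$. We bound only the time, and hence only the average crossing sequence, but we do so for the complement as well.

\begin{theorem}\label{thm:nondet}
$\reg=\one{wNTime}(o(n\log\log n))\cap\co\one{wNTime}(o(n\log\log n))$.
\end{theorem}

\begin{corollary}
$\reg=\one{wNTime}(O(n))\cap\co\one{wNTime}(O(n))$.
\end{corollary}

Regular languages clearly belong to the intersection in the theorem. Conversely, let $L$ belong to it. We merge the machines for $L$ and for its complement into one machine $M$, which begins by choosing one of them. Acceptance by the first machine becomes the answer $1$, acceptance by the second becomes the answer $0$, and rejection by either becomes an endless loop.

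Every answering path of $M$ on $w$ then answers $L(w)$. At least one such path has length at most $T(|w|)$, where $T(n)=o(n\log\log n)$. Let $t$ be the rate of $T$. The theorem follows from Lemma \ref{lem:criterion} and the next two lemmas.

\begin{lemma}\label{lem:nP}
$L$ satisfies {\rm(P)} for $t$.
\end{lemma}

\begin{lemma}\label{lem:nS}
$L$ satisfies {\rm(S)} for $t$.
\end{lemma}

Fix a linear order on the moves of $M$. Order finite sequences of moves first by length and then lexicographically. The least answering path on $w$ is called \emph{canonical}. Its length is at most $T(|w|)$.

\begin{proof}[Proof of Lemma \ref{lem:nP}]
Let $\mu_w$ be the point mass at the canonical path on $w$. We first check that this law splits. Suppose that the canonical path on $uz$ has trace $\tau$ at $|u|$ and left part $\alpha$. We claim that $\alpha$ is the least member of $\Left(u,\tau)$.

Otherwise, paste in a smaller member $\alpha'$. If $\alpha'$ is shorter, so is the new path. If it has the same length, the two paths agree until the first move at which $\alpha'$ differs from $\alpha$, and the new path is lexicographically smaller. Both cases contradict the choice of the canonical path. We can therefore let $\nu_{u,\tau}$ be the point mass at the least member of $\Left(u,\tau)$.

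Let $|x|=n$, $\varepsilon=1/15$, and $\theta=8t(n)/\varepsilon$. The \emph{type} of a nonempty string $u$ is the set of all $\tau\in\TT_\theta$ with $\Left(u,\tau)\neq\emptyset$. Since $\theta=o(\log\log n)$, the number of types is at most $2^{q^{\theta+1}}=n^{o(1)}$.

Let $R$ consist of those $j\in\{1,\ldots,n\}$ for which $x_{\leq j}$ has the same type as $x_{\leq i}$ for some $i$ with $1\leq i<j$. For each $j\in R$, fix such an $i$ and put $x^{(j)}=x_{\leq i}\,x_{>j}$. Each type accounts for at most one index outside $R$, so $|R|\geq3n/4$ for large $n$. Lemma \ref{lem:sampling} gives a list $S$ of size $O(t(n))$. Our panel is $(x^{(j)})_{j\in S}$.

Let $|z|\leq n$. By (\ref{eq:rate}), the canonical path on $xz$ has length at most $nt(n)$. It therefore has $c_j\leq\theta$ for at least a fraction $1-7\varepsilon>1/2$ of the entries $j$ of $S$. For such a $j$, its trace $\tau$ at $j$ belongs to the type of $x_{\leq j}$, and hence to that of $x_{\leq i}$. Pasting a member of $\Left(x_{\leq i},\tau)$ to its right part gives a path on $x^{(j)}z$ with the same answer. Thus $L(x^{(j)}z)=L(xz)$, and the panel is correct on $z$.
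\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nS}]
Let $y_1,\ldots,y_K$ and $z$ be as in (S), and put $m=|z|>n$. Then $K\leq Ct(m)$. The canonical path $\pi_k$ on $y_kz$ has length at most $mt(m)$ by (\ref{eq:rate}). Consequently, at least $m/2$ of the indices $i\in\{1,\ldots,m\}$ satisfy
\[
\sum_{k=1}^Kc_{|y_k|+i}(\pi_k)\leq2Kt(m).
\]
For such an $i$, write down the $K$ crossing sequences involved, each followed by a separator. The result is a word over $q+1$ symbols of length $O(t(m)^2)=o(\log m)$. There are $m^{o(1)}$ such words. If $n$ is large enough, then for every $m>n$ two indices $i<i'$ must give the same word.

Put $z'=z_{\leq i}\,z_{>i'}$. For each $k$, the left part of $\pi_k$ at $|y_k|+i$ and its right part at $|y_k|+i'$ belong to the same trace. Together they form a path on $y_kz'$ that answers $L(y_kz)$. Hence $L(y_kz')=L(y_kz)$.
\end{proof}

\section{Probabilistic Computation}\label{sec:prob}

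We now turn to the main theorem.

\begin{theorem}\label{thm:prob}
\begin{align*}
\reg&=\one{eBPTime}\bigl(o(n\sqrt{\log\log n})\bigr)
=\one{wBPTime}\bigl(o(n\sqrt{\log\log n})\bigr)\\
&\subsetneqq\one{eBPTime}\bigl(O(n\log\log n)\bigr).
\end{align*}
\end{theorem}

\begin{corollary}
A bounded-error probabilistic 1TM with linear expected running time recognizes a regular language.
\end{corollary}

The separation is due to Freivalds' method \cite{Fre77}, and the Appendix gives the details. Every regular language is decided deterministically in $n+1$ steps. By Markov's inequality, a machine with advantage $\gamma$ and expected time $T$ satisfies (\ref{eq:weak}) with advantage $\gamma/2$ and time $2T/\gamma$. It therefore remains to show that the weak class is contained in $\reg$.

Let $M$ recognize $L$ as in (\ref{eq:weak}) with $T(n)=o(n\sqrt{\log\log n})$, and let $t$ be the rate of $T$. By Lemma \ref{lem:criterion}, the next two lemmas complete the proof.

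\begin{lemma}\label{lem:pP}
$L$ satisfies {\rm(P)} for $t$.
\end{lemma}

\begin{lemma}\label{lem:pS}
$L$ satisfies {\rm(S)} for $t$.
\end{lemma}

We prepare some notation for their proofs. Moves of probability zero are discarded. The \emph{weight} of a sequence of moves is the product of their probabilities, and $\mu_w$ assigns to each answering path on $w$ its weight.

Let $\ell_u(\tau)$ and $r_z(\tau)$ be the total weights of $\Left(u,\tau)$ and $\Right(z,\tau)$. Each is the probability of an event in one of the half-tape experiments, so it lies in $[0,1]$. By the cut-and-paste principle,
\begin{equation}\label{eq:product}
\mu_{uz}[\mbox{trace $\tau$ at $|u|$}]=\ell_u(\tau)\,r_z(\tau).
\end{equation}
The same principle shows that $\mu$ splits, with $\nu_{u,\tau}(\alpha)$ equal to the weight of $\alpha$ divided by $\ell_u(\tau)$.

Given $\theta$, put $\eta=\gamma/(4q^{\theta+1})$. The \emph{left $\theta$-type} of a nonempty string $u$ is the vector $(\lfloor\ell_u(\tau)/\eta\rfloor)_{\tau\in\TT_\theta}$. The \emph{right $\theta$-type} of a string $z$ is defined in the same way from $r_z$. The number of types of either kind is at most
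\begin{equation}\label{eq:types}
(1+1/\eta)^{q^{\theta+1}},
\qquad\mbox{which is $n^{o(1)}$ when $\theta=o(\log\log n)$.}
\end{equation}
A boundary $j$ is \emph{$\theta$-good} for $w$ if
\[
\mu_w[\mbox{answer $L(w)$ and }c_j\leq\theta]\geq\tfrac12+\tfrac{\gamma}{2}.
\]
By (\ref{eq:weak}) and (\ref{eq:rate}), this holds whenever $|w|\leq2n$ and
\begin{equation}\label{eq:good}
\mu_w[\,|\pi|\leq nt(n)\mbox{ and }c_j>\theta\,]\leq\gamma/2.
\end{equation}

\begin{lemma}\label{lem:exchange}
Let boundary $|u|$ be $\theta$-good for $uz$. If $u'$ has the same left $\theta$-type as $u$, then $L(u'z)=L(uz)$. If $z'$ has the same right $\theta$-type as $z$, then $L(uz')=L(uz)$.
\end{lemma}

\begin{proof}
Let $a=L(uz)$, and let $\tau$ range over the traces in $\TT_\theta$ with answer $a$. By (\ref{eq:product}), the probability that $M$ answers $a$ on $u'z$ is at least
\[
\sum_\tau\ell_{u'}(\tau)r_z(\tau)
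\geq\sum_\tau\ell_u(\tau)r_z(\tau)-q^{\theta+1}\eta
\geq\frac12+\frac\gamma4.
\]
The answer $L(u'z)$ also has probability greater than $1/2$ on this input, so the two answers coincide. The second assertion is proved in the same way.
\end{proof}

Lemma \ref{lem:exchange} turns an approximate equality of probabilities into an exact equality of membership bits. For this reason no error accumulates when Lemma \ref{lem:criterion} applies (S) many times.

\begin{proof}[Proof of Lemma \ref{lem:pP}]
Let $|x|=n$, $\varepsilon=\gamma/30$, and $\theta=8t(n)/\varepsilon$. Let $R$ consist of those $j\in\{1,\ldots,n\}$ for which $x_{\leq j}$ has the same left $\theta$-type as $x_{\leq i}$ for some $i$ with $1\leq i<j$. For each $j\in R$, fix such an $i$ and put $x^{(j)}=x_{\leq i}\,x_{>j}$. By (\ref{eq:types}), we have $|R|\geq3n/4$ for large $n$. Take the list $S$ of size $O(t(n))$ given by Lemma \ref{lem:sampling}.

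Let $|z|\leq n$. By Markov's inequality, the fraction of entries $j$ of $S$ that violate (\ref{eq:good}) for $w=xz$ is at most
\[
\frac{7\varepsilon}{\gamma/2}=\frac{14}{30}<\frac12.
\]
Every other entry $j$ is $\theta$-good for $xz$, and Lemma \ref{lem:exchange} gives $L(x^{(j)}z)=L(xz)$. The panel $(x^{(j)})_{j\in S}$ is therefore correct on $z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pS}]
Let $y_1,\ldots,y_K$ and $z$ be as in (S), and put $m=|z|>n$. Set
\begin{equation}\label{eq:square}
\theta=\frac{4Kt(m)}{\gamma}\leq\frac{4C}{\gamma}\,t(m)^2=o(\log\log m).
\end{equation}
For $1\leq k\leq K$ and $1\leq i\leq m$, define
\[
e_k(i)=\mu_{y_kz}[\,|\pi|\leq mt(m)\mbox{ and }c_{|y_k|+i}>\theta\,].
\]
A path of length at most $mt(m)$ crosses at most $mt(m)/\theta$ boundaries more than $\theta$ times. Hence $\sum_ie_k(i)\leq\gamma m/(4K)$. For each $k$, at most $m/(2K)$ indices $i$ can therefore have $e_k(i)>\gamma/2$.

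Since $|y_kz|\leq2m$, we can apply (\ref{eq:good}) with $m$ in place of $n$. It shows that there are at least $m/2$ indices $i$ such that, for all $k$ simultaneously, boundary $|y_k|+i$ is $\theta$-good for $y_kz$.

By (\ref{eq:types}) and (\ref{eq:square}), there are $m^{o(1)}$ right $\theta$-types. If $n$ is large enough, then for every $m>n$ two of these indices $i<i'$ must give suffixes $z_{>i}$ and $z_{>i'}$ of the same right type. Put $z'=z_{\leq i}\,z_{>i'}$. Lemma \ref{lem:exchange}, applied to the prefix $y_kz_{\leq i}$, yields $L(y_kz')=L(y_kz)$ for every $k$.
\end{proof}

\section{Alternating Computation with Random Moves}\label{sec:game}

For the rest of the paper, running time is understood in the strong sense. A \emph{game 1TM} is a nondeterministic 1TM whose non-halting states are labeled existential, universal, or random. Every non-halting configuration has at least one successor.

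In a computation tree, accepting leaves have \emph{value} $1$ and rejecting leaves have value $0$. An existential, universal, or random node receives, respectively, the maximum, the minimum, or the mean of the values of its children. The machine recognizes $L$ if, for some $\gamma>0$, the root has value at least $1/2+\gamma$ on members of $L$ and at most $1/2-\gamma$ on all other inputs. Let $\one{GTime}(T)$ be the class of languages so recognized in strong time $T$. There is no restriction on how often the label changes along a path.

\begin{theorem}\label{thm:game}
$\reg=\one{GTime}(o(n\log n))$.
\end{theorem}

This contains the collapses in Theorems 4.1, 5.1, and 6.2 of \cite{TYL10}. The time bound is optimal already for deterministic machines. For machines without random states, the conclusion follows from \cite{DNP26} and Lemma \ref{lem:bounded} below. For one-way finite automata with existential and random states, it is due to Condon, Hellerstein, Pottle, and Wigderson \cite{CHPW98}.

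We need one published lemma, which holds regardless of the acceptance criterion.

\begin{lemma}[{\cite[Lemma 4.2]{TYL10}}]\label{lem:bounded}
If a nondeterministic 1TM runs in strong time $o(n\log n)$, then there is a constant $c\geq1$ such that $c_j(\pi)\leq c$ for every input $w$, every path $\pi$ on $w$, and every $j$ with $1\leq j\leq|w|$.
\end{lemma}

Take $c$ for the given game 1TM, and single out one boundary. For an integer $d\geq1$, the \emph{pruned game} ends a path with value $0$ at its $(c+1)$st crossing of this boundary, or after $d$ consecutive moves without a crossing.

For $1\leq i\leq c+1$, let $V_i(\alpha,p,\beta)\in[0,1]$ be the value of the pruned game immediately after the $i$th crossing. Here $p$ is the state, and $\alpha$ and $\beta$ are the contents of the left and the right half-tape, indexed relative to the boundary. The head is next to the boundary, on the right if $i$ is odd and on the left if $i$ is even.

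\begin{lemma}\label{lem:net}
For every $i$ and every $\eta>0$, there is a number $N(i,\eta)$, independent of $d$, with the following property. The left half-tapes can be partitioned into at most $N(i,\eta)$ classes, and so can the right half-tapes, in such a way that replacing one half-tape by another of its class never changes $V_i$ by more than $\eta$.
\end{lemma}

Its proof and its application rest on one elementary observation. If the leaf values of a finite tree of maxima, minima, and means each change by at most $\eta$, then the root value changes by at most $\eta$.

\begin{proof}[Proof of Theorem \ref{thm:game}]
Only the inclusion in $\reg$ needs proof. Let $N=N(1,\gamma)$. Suppose that there are strings $z_0,\ldots,z_N$ such that each pair is separated by some nonempty prefix $u$, in the sense that $L(uz_j)\neq L(uz_k)$. Fix one prefix for each pair, and choose $d$ larger than the running time on all the finitely many inputs involved. By Lemma \ref{lem:bounded}, pruning at boundary $|u|$ does not alter their values.

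Two of the strings, say $z_j$ and $z_k$, give right half-tapes in the same class for $V_1$. Let $u$ separate them. Up to the first crossing of boundary $|u|$, the computation trees on $uz_j$ and $uz_k$ are identical. By the observation, their root values differ by at most $\gamma$. They must differ by at least $2\gamma$, a contradiction.

Allowing also the empty prefix, we find at most $2N$ distinct functions $u\mapsto L(uz)$. The reversal of $L$ is therefore regular, and so is $L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:net}]
We use downward induction on $i$. Since $V_{c+1}=0$, one class suffices for $i=c+1$. Let $i\leq c$ be odd. The even case follows by exchanging the two sides.

Until the next crossing, the game tree depends only on $p$ and $\beta$. Its leaves carry constants or values $V_{i+1}(\alpha,p',\beta')$, where $p'$ and $\beta'$ do not depend on $\alpha$. By the observation, any partition of the left half-tapes that works for $V_{i+1}$ also works for $V_i$, with the same tolerance.

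To partition the right half-tapes, take such a left partition with tolerance $\eta/3$. Choose representatives $\alpha_1,\ldots,\alpha_s$ of its classes, where $s\leq N(i+1,\eta/3)$. Classify $\beta$ by the integers $\lfloor3V_i(\alpha_k,p,\beta)/\eta\rfloor$ for all $k$ and $p$. This gives at most $(1+3/\eta)^{qs}$ classes.

If $\beta$ and $\beta'$ lie in the same class, then passing from $\alpha$ to its representative and back shows that
\[
|V_i(\alpha,p,\beta)-V_i(\alpha,p,\beta')|\leq\eta/3+\eta/3+\eta/3=\eta.
\]
None of the bounds on the number of classes involves $d$.
\end{proof}

\section{Quantum Computation}\label{sec:quantum}

We follow the conventions of \cite[Section 8]{TYL10}. A one-tape quantum Turing machine has complex transition amplitudes and a norm-preserving evolution. Its \emph{classical paths} are the sequences of moves with nonzero amplitudes. It halts on $w$ at time $s$ if all classical paths on $w$ first reach a halting state at step $s$. The acceptance probability $p(w)$ is the sum of the squared magnitudes of the accepting configurations at that time.

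Bounded error means that $p(w)\geq1/2+\gamma$ on members of the language and $p(w)\leq1/2-\gamma$ elsewhere, for some $\gamma>0$. The class $\one{BQLIN}_K$ consists of the languages recognized with bounded error by linear-time machines that have amplitudes in $K$ and halt on the start cell. Proposition 8.2 of \cite{TYL10} shows that $\one{BQLIN}_{\mathbb Q}$ contains $\reg$ and consists of stochastic languages. The first of these two bounds turns out to be exact.

\begin{theorem}\label{thm:quantum}
Every language recognized with bounded error by a one-tape quantum Turing machine in time $o(n\log n)$ is regular. Hence $\one{BQLIN}_K=\reg$ whenever $\mathbb Q\subseteq K\subseteq\mathbb C$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:bounded} to the classical paths, obtaining $c$. Let $\tau$ and $\tau'$ range over the traces in $\TT_c$ with answer $1$. We describe an accepting configuration by its two halves $\alpha$ and $\beta$. Each half consists of a half-tape content, together with the head position if the head is on that side.

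For nonempty $u$, let $a_u(\tau,\alpha)$ be the sum of the amplitudes of those members of $\Left(u,\tau)$ that end in $\alpha$. Define $b_z(\tau,\beta)$ in the same way from $\Right(z,\tau)$. If one of these sets is infinite, we define the corresponding numbers to be $0$. This loses nothing: all computation trees are finite, so every set that could be pasted to an infinite one is empty.

All paths on $uz$ halt at the same time. By the cut-and-paste principle, the final amplitude of $(\alpha,\beta)$ is thus $\sum_\tau a_u(\tau,\alpha)\,b_z(\tau,\beta)$. Consequently,
\[
p(uz)=\sum_{\tau,\tau'}
\Bigl(\sum_\alpha a_u(\tau,\alpha)\overline{a_u(\tau',\alpha)}\Bigr)
\Bigl(\sum_\beta b_z(\tau,\beta)\overline{b_z(\tau',\beta)}\Bigr).
\]
The functions $z\mapsto p(uz)$, for nonempty $u$, therefore span a finite-dimensional space.

We finish with the compactness argument of Rabin \cite{Rab63}. These functions take values in $[0,1]$, so they form a totally bounded set in the supremum norm. Strings $u$ with different rows give functions at distance at least $2\gamma$. Hence there are only finitely many rows, and the language is regular.
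\end{proof}

The halting convention matters here. Two-way quantum automata that are observed after every step recognize a non-regular language in linear time \cite{KW97}, and Theorem \ref{thm:quantum} does not apply to them.

\section{Epilogue}

We have shown that the regularity of fast one-tape computation does not depend on having a constant bound on crossing sequences. It survives the passage to expected time, and to weak nondeterministic time when that is imposed on both a language and its complement. Three questions remain open.
\begin{itemize}
\item[i)] Is every language in $\one{eBPTime}(o(n\log\log n))$ regular? The square root in Theorem \ref{thm:prob} is needed only in (\ref{eq:square}). There a panel of size $O(t)$ multiplies an average crossing length $O(t)$. A smaller panel would give a stronger theorem.
\item[ii)] What is the exact threshold in Theorem \ref{thm:nondet}? It lies between $n\log\log n$ and the deterministic threshold $n\log n$.
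\item[iii)] What can game 1TMs and quantum machines recognize when only their expected time is bounded? The proofs in Sections \ref{sec:game} and \ref{sec:quantum} use the strong definition in an essential way.
\end{itemize}

\section*{Appendix}

We verify the separation in Theorem \ref{thm:prob} by recognizing the non-regular language $\{a^kb^k\mid k\geq0\}$ with fair coins in expected time $O(n\log\log n)$. The algorithm is an instance of Freivalds' method, and no novelty is claimed for it. All counters are kept in binary on extra tracks and are carried along with the head. The empty input is accepted at once.

\medskip\noindent
1) In a first sweep, the machine rejects unless the input has the form $a^kb^l$. Let $n=k+l$.

\medskip\noindent
2) In a second sweep, it tosses a coin at the $i$th cell until the first head appears, and counts the number $g_i$ of tosses. It maintains the maximum of these counts, whose final value is $G$. Since $\Pr[G>s]\leq n2^{-s}$ for integers $s$, every fixed moment of $G$ is polylogarithmic in $n$. By Jensen's inequality, the expectation of $\log(G+1)$ is $O(\log\log n)$. The work at cell $i$ takes $O(g_i\log(g_i+1)+\log(G+1))$ steps, so the sweep has expected cost $O(n\log\log n)$.

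\medskip\noindent
3) With $r=\lceil\log(100G)\rceil$ coin tosses, it chooses a prime $p$ uniformly among the first $2^r$ primes. This takes time polynomial in $G$, and $p$ has $O(\log(G+1))$ bits.

\medskip\noindent
4) In a third sweep, it computes $(k-l)\bmod p$ in $O(n\log(G+1))$ steps and accepts exactly when the residue is $0$.

\medskip
The total expected time is $O(n\log\log n)$ on every input, and the machine always accepts when $k=l$. If $k\neq l$, then $k-l$ has at most $\log n$ distinct prime factors. Given $G\geq\frac12\log n$, the machine therefore accepts with probability at most $1/50$. The event $G<\frac12\log n$ is impossible for $n\leq4$. For larger $n$, its probability is at most $(1-n^{-1/2})^n\leq e^{-2}$. The error probability is thus below $1/3$. \hfill$\Box$

\end{document}
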